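\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\m{\mathfrak m}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\MM{{\cal M}}
\def\Mon{{\cal M}^{\rm mon}}
\def\HH{{\cal H}}
\def\CP{{\cal CP}}
\def\length{{\rm length}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Complete positivity and inequalities for the mixed multiplicities
of a finite set of ideals
\footnote{Math. Subject Class. 13H15, 13A18, 14B05, 14P10, 15B48, 52A39}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_1,\ldots,I_n$ be $\m$-primary ideals of a $d$-dimensional Noetherian
local ring. We study the local form of the Heine--Shephard problem, which
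asks for all the inequalities satisfied by their mixed multiplicities. For
$d=2$ we solve it for every $n$. We determine, up to a scalar factor, the
matrices $(e(I_i,I_j))$ that occur, and we show that they generate a dense
subcone of the cone of completely positive matrices. In particular, five
ideals satisfy linear inequalities which do not follow from those of
Teissier, Rees and Sharp.

For $d\ge4$ and $n\ge3$ we prove that no finite system of polynomial
inequalities is complete. The reason is an inequality for three ideals which
contains, in even dimension, a logarithmic factor that cannot be improved. We
deduce that the classical inequalities form a complete system exactly when
$n\le2$, or $d=2$ and $n\le4$.
\end{abstract}

\section*{Introduction}

The subject of this paper is the set of values that the mixed multiplicities
of finitely many ideals can take. These numbers were developed by Risler and
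Teissier \cite{t73} in connection with the Milnor numbers of the plane
sections of a hypersurface singularity. They are the local counterpart of the
mixed volumes of convex bodies and of the intersection numbers of nef
divisors. The basic relation among them is
\begin{equation}\label{trs}
e(I,J,K_1,\ldots,K_{d-2})^2\le
e(I,I,K_1,\ldots,K_{d-2})\,e(J,J,K_1,\ldots,K_{d-2}),
\end{equation}
due to Teissier \cite{t77} and, for arbitrary Noetherian local rings, to Rees
and Sharp \cite{rs}. It has versions for coconvex bodies \cite{kk,kt} and for
plurisubharmonic functions \cite{kr}. Teissier's proof rests on the negative
definiteness of the intersection form of a resolution of a surface
singularity. It shows more generally that the matrix
$(e(I_i,I_j,K_1,\ldots,K_{d-2}))_{i,j}$ is positive semidefinite. This
condition, together with the nonnegativity of the entries, is what we call
the {\em classical inequalities}. We ask whether there are others, and
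whether all of them can be written down.

For mixed volumes this is the problem of Heine \cite{heine} and Shephard
\cite{shep}; see \cite{huh} for a survey. Folkerts \cite{folk} has recently
solved it. He proves in particular that the mixed volumes of $n$ convex sets
in $\RR^d$ form a semialgebraic set if and only if $n\le2$ or $d\le2$. For
nef divisors on projective surfaces, Huang, Huh, Micha{\l}ek, Wang and Wang
\cite{hhmww} proved that, up to multiples and limits, the Hodge index theorem
is the only restriction besides nonnegativity. In the local setting the case
of two ideals follows from standard examples, but we know of no earlier
treatment of three or more ideals.

\medskip

All rings will be Noetherian and local, with no further hypothesis, and the
ideals of a ring $(R,\m)$ whose multiplicities we take will be $\m$-primary.
The mixed multiplicities of $n$ ideals in dimension $d$ form a vector
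$(e_\alpha)$, indexed by the $\alpha\in\ZZ^n_{\ge0}$ with $|\alpha|=d$. We
denote by $\MM_{d,n}$ the closure of the set of positive multiples of these
vectors, the ring being allowed to vary. To give a complete system of
(homogeneous) inequalities is to describe this cone. Section~\ref{prelim}
contains the definitions and the known facts that we use.

\smallskip

Section~\ref{cp} solves the problem in dimension two. Theorem~\ref{thcp}
says that a rational matrix is proportional to a matrix
$(e(I_i,I_j,K_1,\ldots,K_{d-2}))$ if and only if it is a positive rational
combination of matrices $bb^T$, where the vectors $b$ are rational and
nonnegative and one of them is positive. Monomial ideals in two variables
already give all such matrices. Hence $\MM_{2,n}$ is the cone of completely
positive matrices (Corollary~\ref{corcp}). Unlike the case of projective
surfaces, the signature does not tell the whole story. For instance, any five
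ideals of a two-dimensional ring, indexed modulo $5$, satisfy
$$
\sum_i e(I_i)+2\sum_i e(I_i,I_{i+2})\;>\;2\sum_i e(I_i,I_{i+1}).
$$

\smallskip

In Section~\ref{means} we prove an inequality for three ideals $A,I,J$ in
every dimension $d\ge3$ (Theorem~\ref{thlog}). Its shape depends on the
parity of $d$. For $d=4$ it reads
$$
e(A,A,I,J)^2\le \frac{81}{16}\,e(A)\,e(I,I,J,J)
\left(4+\log\frac{e(I,I,I,J)\,e(I,J,J,J)}{e(I,I,J,J)^2}\right).
$$
Proposition~\ref{sharp} shows that in every even dimension $d\ge4$ the
logarithmic factor has the right order of growth, even for monomial ideals.

\smallskip

These results are combined in Section~\ref{systems}. Theorem~\ref{thsemi}
states that $\MM_{d,n}$ is semialgebraic when $d=2$ or $n\le2$, and that it
is not when $d\ge4$ and $n\ge3$. The same holds if one restricts to regular
rings, to complex analytic germs or to monomial ideals. A logarithm is also
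what rules out semialgebraicity in \cite{folk}, where it comes from a
different estimate, for a perturbation of three rectangles in $\RR^3$.
Theorem~\ref{thclass} states that the classical inequalities describe
$\MM_{d,n}$ if and only if $n\le2$, or $d=2$ and $n\le4$. For $d=3$ and
$n\ge3$ we thus obtain new inequalities, but we do not decide whether
$\MM_{3,n}$ is semialgebraic.

\smallskip

Two methods are used. The inequalities come from reading the ideals through a
finite set of divisorial valuations of a surface. Besides being definite, the
intersection matrix of these divisors has nonnegative entries outside the
diagonal, and this sign condition is the source of both the complete
positivity and the estimate for three ideals. The examples are monomial
ideals whose Newton polygons have edges of widely separated slopes, so that
the contributions of the different edges can be controlled one at a time.

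\section{Mixed multiplicities}\label{prelim}

Let $(R,\m)$ have dimension $d\ge1$, and let $e(I)$ be the Hilbert--Samuel
multiplicity of an ideal $I$. The {\bf mixed multiplicities} of
$I_1,\ldots,I_n$ are the numbers $e_\alpha$ defined by
$$
e(I_1^{k_1}\cdots I_n^{k_n})=\sum_{|\alpha|=d}\frac{d!}{\alpha_1!\cdots
\alpha_n!}\;e_\alpha\,k_1^{\alpha_1}\cdots k_n^{\alpha_n}.
$$
One writes $e_\alpha=e(I_1^{[\alpha_1]},\ldots,I_n^{[\alpha_n]})$, where
$I^{[a]}$ stands for $I$ repeated $a$ times. We will use the following known
facts (see \cite{t73} and \cite[Chapters 11 and 17]{sh}, and \cite{kk} for
the last one).

\begin{itemize}
\item[(M1)] The number $e(I_1,\ldots,I_d)$ is a positive integer. It is
symmetric, additive in each argument with respect to products of ideals, and
depends only on the integral closures of the ideals. It does not increase
when an ideal is enlarged. Moreover $e(I^{[d]})=e(I)$, and (\ref{trs})
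implies $e(I^{[i]},J^{[d-i]})^d\le e(I)^ie(J)^{d-i}$.

\item[(M2)] Mixed multiplicities do not change on passing to
$R[T]_{\m R[T]}$ or to the completion. They are the sums of those of the
rings $R/\mathfrak p$ with $\dim R/\mathfrak p=d$, $\mathfrak p$ prime,
weighted by the lengths of the $R_{\mathfrak p}$. If $R$ is a complete
domain, they are those of its normalization multiplied by the degree of the
residue field extension.

\item[(M3)] (Risler--Teissier.) Let $d\ge2$, let $R/\m$ be infinite, and let
$K$ belong to a finite family $\cal F$ of ideals. If the class of $f\in K$
lies in a suitable nonempty Zariski open subset of $K/\m K$, then $R'=R/(f)$
has dimension $d-1$ and $e(K,I_2,\ldots,I_d)=e(I_2R',\ldots,I_dR')$ for all
$I_2,\ldots,I_d\in\cal F$.

\item[(M4)] If $I$ is a monomial ideal of $k[[x_1,\ldots,x_d]]$, then $e(I)$
is $d!$ times the volume of the complement in $\RR^d_{\ge0}$ of its Newton
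polyhedron.
\end{itemize}

By (M4), mixed multiplicities of monomial ideals do not depend on the field
$k$, which we take to be infinite. Let $\Mon_{d,n}$ be defined as
$\MM_{d,n}$, using only monomial ideals of $k[[x_1,\ldots,x_d]]$. Replacing
the ideals by powers and passing to the limit, we see that both cones are
stable under the {\bf rescalings}
$(e_\alpha)\mapsto(\theta^\alpha e_\alpha)$, $\theta\in\RR^n_{>0}$.

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\ZZ^n$.
For $d\ge2$ we denote by $\HH_{d,n}$ the set of nonnegative vectors
$(e_\alpha)$ such that the matrix
$(e_{\beta+\varepsilon_i+\varepsilon_j})_{i,j}$ is positive semidefinite for
every $\beta\in\ZZ_{\ge0}^n$ with $|\beta|=d-2$. This is the closed convex
cone defined by the classical inequalities. It is {\bf semialgebraic}, that
is, defined by a finite Boolean combination of polynomial inequalities.

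\medskip

By a {\bf valuation on $R$} we mean the composition $v$ of a local
homomorphism from $R$ to a discrete valuation ring, nonzero on $\m$, with the
valuation of that ring. For an ideal $I$, the number
$v(I)=\min\{v(f)\mid f\in I\}$ is a positive integer, and
$$
v(IJ)=v(I)+v(J),\qquad v(I+J)=\min\{v(I),v(J)\}.
$$
A {\bf Stieltjes matrix} is a symmetric positive definite matrix whose
entries outside the diagonal are nonpositive. Inequalities between vectors
are meant coordinatewise. The next lemma records the reduction that underlies
\cite{t77}, in the generality that we need.

\begin{lemma}\label{res}
Let $d\ge2$, let $K_1,\ldots,K_{d-2}$ be ideals of $R$ and let $\cal F$ be a
finite nonempty family of ideals of $R$. There exist valuations
$v_1,\ldots,v_N$ on $R$ and an $N\times N$ Stieltjes matrix $M$ with integer
entries such that the vectors $z(I)=(v_1(I),\ldots,v_N(I))$ satisfy
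$$
Mz(I)\ge0,\qquad e(I,J,K_1,\ldots,K_{d-2})=z(I)^TMz(J)
$$
for all $I,J\in\cal F$.
\end{lemma}

\begin{proof}
Using (M2) we make the residue field infinite. Then we apply (M3)
successively to $K_1,\ldots,K_{d-2}$, complete, divide by the primes of
dimension two and normalize. This gives finitely many local homomorphisms
$R\to S$ to complete normal domains of dimension two, with $\m S$ primary to
the maximal ideal, and positive integers $c_S$, such that
$$
e(I,J,K_1,\ldots,K_{d-2})=\sum_S c_S\,e(IS,JS)\qquad (I,J\in{\cal F}).
$$
By \cite{lip78} and further point blowing-ups, there is a proper birational
morphism $X\to{\rm Spec}\,S$ with $X$ regular and $I{\cal O}_X$ invertible
for every $I\in\cal F$. Let $E_a$ be the components of the closed fiber and
$v_a$ the valuations on $R$ that they define. Then
$I{\cal O}_X={\cal O}_X(-Z_I)$ with $Z_I=\sum_a v_a(I)E_a$.

The matrix $(E_a\cdot E_b)$ is negative definite \cite[Lemma 14.1]{lip69},
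and $E_a\cdot E_b\ge0$ for $a\ne b$. Since ${\cal O}_X(-Z_I)$ is generated by
its global sections, $Z_I\cdot E_a\le0$. Finally $e(IS)=-Z_I^2$ by
\cite{ram}, and the same formula for $J$ and $IJ$ gives
$e(IS,JS)=-Z_I\cdot Z_J$. It suffices to take for $M$ the block diagonal
matrix with blocks $-c_S(E_a\cdot E_b)$.
\end{proof}

In particular $\Mon_{d,n}\subset\MM_{d,n}\subset\HH_{d,n}$. To compute
examples we will use the following case of (M3).

\begin{lemma}\label{elim}
Let $K$ be an ideal of $S=k[[x_1,\ldots,x_d]]$, set $S'=S[[x_0]]$ and
$K'=KS'+(x_0)$, and let $\cal F$ be a finite family of ideals of $S'$. There
exists $g\in K$ such that the substitution $\varphi:S'\to S$,
$x_0\mapsto g$, satisfies
$$
e(K',I_1,\ldots,I_d)=e(\varphi(I_1),\ldots,\varphi(I_d))
\qquad(I_1,\ldots,I_d\in{\cal F}).
$$
\end{lemma}

\begin{proof}
A general $k$-linear combination of $x_0$ and of a set of generators of $K$
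is a nonzero multiple of some $x_0-g$ with $g\in K$. Apply (M3) to it.
\end{proof}

We close this section with the case of two ideals. The examples in the proof
are standard.

\begin{proposition}\label{two}
If $d\ge2$ and $n\le2$, then $\Mon_{d,n}=\MM_{d,n}=\HH_{d,n}$.
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. The cone $\HH_{d,2}$ consists of the nonnegative
sequences $(e_0,\ldots,e_d)$ with $e_i^2\le e_{i-1}e_{i+1}$. It is convex and
contains $(1,\ldots,1)$, so the positive sequences are dense in it. These are
the sequences $e_i=e_0r_1\cdots r_i$ with $e_0>0$ and
$0<r_1\le\cdots\le r_d$. By density we may assume $r_i=a_i/q$, with $a_i$ and
$q$ positive integers.

Let $J=(x_1^{a_1},\ldots,x_d^{a_d})$. For $g\in(x_1,\ldots,x_{d-1})$, the
element $g^{a_d}$ is integral over
$(x_1^{a_1},\ldots,x_{d-1}^{a_{d-1}})$. So Lemma~\ref{elim}, (M1) and
induction on $d$ give $e(\m^{[d-i]},J^{[i]})=a_1\cdots a_i$. Thus the mixed
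multiplicities of $\m^q$ and $J$ are the numbers $q^dr_1\cdots r_i$.
\end{proof}

\section{Completely positive matrices}\label{cp}

A real symmetric $n\times n$ matrix is {\bf completely positive} if it is a
finite sum of matrices $bb^T$ with $b\in\RR^n_{\ge0}$. These matrices form a
closed convex cone $\CP_n$. Its dual cone consists of the {\bf copositive}
matrices, the symmetric matrices $C$ with $b^TCb\ge0$ for all $b\ge0$ (see
\cite{bsm}).

It is known that the inverse of a Stieltjes matrix is completely positive.
We need the following form of this fact.

\begin{lemma}\label{schur}
Let $M$ be an $N\times N$ Stieltjes matrix with rational entries. There are
positive rational numbers $\lambda_1,\ldots,\lambda_N$ and rational linear
forms $\ell_1,\ldots,\ell_N$ on $\RR^N$ such that
$$
z^TMw=\sum_{a=1}^N\lambda_a\,\ell_a(z)\,\ell_a(w)\qquad(z,w\in\RR^N),
$$
each $\ell_a$ is nonnegative on $\{z\mid Mz\ge0\}$, and $\ell_N(z)=z_N$.
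\end{lemma}

\begin{proof}
The case $N=1$ is clear. For $N>1$ write
$$
M=\begin{pmatrix}\mu&-u^T\\-u&M_0\end{pmatrix},\qquad \mu>0,\quad u\ge0,
$$
and denote by $z'$ the vector obtained from $z$ by deleting its first
coordinate. Set $\ell_1(z)=(Mz)_1=\mu z_1-u^Tz'$ and $M'=M_0-\mu^{-1}uu^T$.
Then
$$
z^TMw=\mu^{-1}\ell_1(z)\ell_1(w)+z'^TM'w',\qquad
M'z'=(Mz)'+\mu^{-1}\ell_1(z)\,u .
$$
The first equality shows that $M'$ is positive definite, so it is a Stieltjes
matrix. The second shows that $Mz\ge0$ implies $M'z'\ge0$. We conclude by
induction on $N$.
\end{proof}

\begin{theorem}\label{thcp}
For a symmetric $n\times n$ matrix $B$ with rational entries, the following
conditions are equivalent.
\begin{enumerate}
\item Some positive multiple of $B$ equals
$(e(I_i,I_j,K_1,\ldots,K_{d-2}))_{i,j}$ for ideals
$I_1,\ldots,I_n,K_1,\ldots,K_{d-2}$ of a Noetherian local ring of dimension
$d\ge2$.
\item $B=\sum_{a=1}^N\lambda_ab_ab_a^T$, where $\lambda_a\in\QQ_{>0}$,
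$b_a\in\QQ^n_{\ge0}$, and at least one $b_a$ has all its coordinates
positive.
\item Some positive multiple of $B$ equals $(e(I_i,I_j))_{i,j}$ for monomial
ideals $I_1,\ldots,I_n$ of $k[[x,y]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that 3 implies 1. Assume 1. Apply Lemma~\ref{res} to
${\cal F}=\{I_1,\ldots,I_n\}$ and Lemma~\ref{schur} to the resulting matrix.
The vectors $b_a=(\ell_a(z(I_1)),\ldots,\ell_a(z(I_n)))$ are rational and
nonnegative, the vector $b_N=(v_N(I_1),\ldots,v_N(I_n))$ is positive, and
$\sum\lambda_ab_ab_a^T$ is the matrix of mixed multiplicities. This gives 2.

Assume 2. We first show that all the $b_a$ can be taken positive. For
$\lambda,\lambda',\epsilon>0$ and $\epsilon'=\epsilon\lambda/\lambda'$ one
has
$$
\lambda(b+\epsilon c)(b+\epsilon c)^T+\lambda'(c-\epsilon'b)(c-\epsilon'b)^T
=(1+\epsilon\epsilon')(\lambda bb^T+\lambda'cc^T).
$$
If $b\ge0$, $c$ is positive and $\epsilon$ is small and rational, then both
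$b+\epsilon c$ and $c-\epsilon'b$ are positive. Repeating this substitution,
and then multiplying $B$ by an integer, we may assume that the $\lambda_a$
and all the coordinates of the $b_a$ are positive integers.

Choose a positive integer $T$ with $Tb_a\ge b_{a+1}$ for $a<N$, and set
$$
u_a=T^{N-a}b_a,\qquad p_a=\sum_{h=1}^a\lambda_hT^{2h},\qquad
P_a=(x,y^{p_a})\qquad(1\le a\le N).
$$
With $u_{N+1}=0$ we have $u_1\ge u_2\ge\cdots\ge u_{N+1}$, so we can define
$$
I_i=\prod_{a=1}^NP_a^{\,u_{a,i}-u_{a+1,i}}\qquad(1\le i\le n).
$$
For $a\le c$, (M4) gives $e(P_a)=p_a$ and $e(P_aP_c)=3p_a+p_c$, hence
$e(P_a,P_c)=p_a$. By additivity,
\begin{align*}
e(I_i,I_j)&=\sum_{a,c}(u_{a,i}-u_{a+1,i})(u_{c,j}-u_{c+1,j})
\sum_{h\le\min\{a,c\}}\lambda_hT^{2h}\\
&=\sum_{h=1}^N\lambda_hT^{2h}u_{h,i}u_{h,j}=T^{2N}B_{ij},
\end{align*}
which proves 3.
\end{proof}

\begin{corollary}\label{corcp}
For every $n$, $\Mon_{2,n}=\MM_{2,n}=\CP_n$. Moreover, for $d\ge2$ and a real
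symmetric matrix $(c_{ij})$, the inequality
$$
\sum_{i,j}c_{ij}\,e(I_i,I_j,K_1,\ldots,K_{d-2})\ge0
$$
holds for all ideals of all rings of dimension $d$ if and only if $(c_{ij})$
is copositive.
\end{corollary}

\begin{proof}
The matrices in condition 2 of Theorem~\ref{thcp} are dense in $\CP_n$. This
gives the first statement and the sufficiency of copositivity. For the
necessity take $I_i=\m^{b_i}$, with arbitrary positive integers $b_i$.
\end{proof}

The best known copositive form which is not the sum of a positive
semidefinite form and a form with nonnegative coefficients is due to Horn
(see \cite{hn}). It gives the inequality announced in the introduction.

\begin{corollary}\label{horn}
Let $I_1,\ldots,I_5,K_1,\ldots,K_{d-2}$ be ideals of a ring of dimension
$d\ge2$ and set $B_{ij}=e(I_i,I_j,K_1,\ldots,K_{d-2})$. With indices modulo
$5$,
$$
\sum_{i=1}^5B_{ii}+2\sum_{i=1}^5B_{i,i+2}\;>\;2\sum_{i=1}^5B_{i,i+1}.
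$$
\end{corollary}

\begin{proof}
Horn's form $\sum x_i^2+2\sum x_ix_{i+2}-2\sum x_ix_{i+1}$ is invariant under
cyclic permutations, and it equals
$$
(x_1-x_2+x_3-x_4+x_5)^2+4x_2x_5+4x_1(x_4-x_5).
$$
We may assume that $x_5$ is the smallest coordinate. So the form is
nonnegative on $\RR^5_{\ge0}$ and positive on $\RR^5_{>0}$. Now apply
Theorem~\ref{thcp}.
\end{proof}

\section{Geometric means of ideals}\label{means}

In this section we bound $e(A^{[d-2]},I,J)$ by replacing both $I$ and $J$
with one ideal $G$, whose values $v(G)$ are comparable to a fixed multiple of
$\sqrt{v(I)v(J)}$. The first lemma compares the mixed multiplicities before
and after this replacement. The second will serve to estimate $e(G)$.

\begin{lemma}\label{mean}
Let $d\ge2$, let $I,J,K_1,\ldots,K_{d-2}$ be ideals of $R$, and let
$G=\sum_hI^{a_h}J^{b_h}$ be a finite sum with $a_hb_h=q^2>0$ for all $h$.
Then
$$
4q^2\,e(I,J,K_1,\ldots,K_{d-2})\le e(G,G,K_1,\ldots,K_{d-2}).
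$$
\end{lemma}

\begin{proof}
We take $q>0$. Apply Lemma~\ref{res} to ${\cal F}=\{I,J,G\}$ and write
$M=(\mu_{ij})$, $z=z(I)$, $w=z(J)$ and $y=z(G)$. Let $g$ be the real vector
with $g_i=\sqrt{z_iw_i}$. Since $y_i=\min_h(a_hz_i+b_hw_i)$, we have
$y\ge2qg$.

The conditions $Mz\ge0$ and $Mw\ge0$ and the Cauchy--Schwarz inequality give
$$
\mu_{ii}\,g_i\ge\Big(\sum_{j\ne i}|\mu_{ij}|z_j\Big)^{1/2}
\Big(\sum_{j\ne i}|\mu_{ij}|w_j\Big)^{1/2}\ge\sum_{j\ne i}|\mu_{ij}|g_j ,
$$
that is, $Mg\ge0$. As also $My\ge0$, we get
$$
y^TMy-4q^2g^TMg=(y-2qg)^TM(y+2qg)\ge0 .
$$
Finally, the diagonal terms of $g^TMg$ and $z^TMw$ coincide, and so
$$
g^TMg-z^TMw=\sum_{i<j}|\mu_{ij}|\big(\sqrt{z_iw_j}-\sqrt{z_jw_i}\big)^2\ge0.
$$
Hence $y^TMy\ge4q^2z^TMw$, which is the statement.
\end{proof}

\begin{lemma}\label{cover}
Let $G,H_1,\ldots,H_s$ be ideals of $R$ such that $v(G)\le\max_hv(H_h)$ for
every valuation $v$ on $R$. Then $e(G)\le e(H_1)+\cdots+e(H_s)$.
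\end{lemma}

\begin{proof}
The hypothesis passes to the quotients of the completion of $R$, so by (M2)
we may assume that $R$ is a complete domain. The integral closure
$\overline{G^j}$ is the set of the $f$ with $v(f)\ge jv(G)$ for all the Rees
valuations $v$ of $G$ \cite[Chapter 10]{sh}, and these are valuations on $R$
in our sense. Therefore $\bigcap_hH_h^j\subset\overline{G^j}$ for every $j$.
Since $R$ is analytically unramified, a theorem of Rees \cite{rees} gives an
integer $c$ with $\overline{G^{j+c}}\subset G^j$ for all $j$. Thus
$$
\length(R/G^j)\le\length\Big(R\big/\bigcap_hH_h^{j+c}\Big)
\le\sum_h\length(R/H_h^{j+c}).
$$
Multiply by $d!/j^d$ and let $j$ tend to infinity.
\end{proof}

\begin{theorem}\label{thlog}
Let $A,I,J$ be ideals of a Noetherian local ring of dimension $d\ge3$. Set
$e_i=e(I^{[d-i]},J^{[i]})$ and
$$
\sigma=\sum_{h\in\ZZ}\ \min_{0\le i\le d}2^{h(d-2i)}e_i .
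$$
Then
\begin{equation}\label{main}
e(A^{[d-2]},I,J)^d\le(9/4)^d\,e(A)^{d-2}\,\sigma^2 .
\end{equation}
Moreover:
\begin{enumerate}
\item If $d=2m+1$, then $\sigma\le3\sqrt{e_me_{m+1}}$.
\item If $d=2m$, then
$\sigma\le e_m\big(4+\log(e_{m-1}e_{m+1}/e_m^2)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $N$ with $I^{4^N}\subset J$ and $J^{4^N}\subset I$. For $|h|\le N$ set
$a_h=2^{N+h}$ and $b_h=2^{N-h}$, and define
$$
G=\sum_{|h|\le N}I^{a_h}J^{b_h},\qquad H_h=I^{a_h}+J^{b_h}.
$$
Let $v$ be a valuation on $R$. Then $4^{-N}\le v(J)/v(I)\le4^N$. So there is
an $h$ with $|h|\le N$ for which the quotient
$b_hv(J)/(a_hv(I))=4^{-h}v(J)/v(I)$ lies between $1/2$ and $2$. For this $h$,
$$
v(G)\le a_hv(I)+b_hv(J)\le3\min\{a_hv(I),b_hv(J)\}=v(H_h^3).
$$
By Lemma~\ref{cover}, $e(G)\le3^d\sum_he(H_h)$. The ideal $H_h$ contains both
$I^{a_h}$ and $J^{b_h}$, so (M1) gives, for every $i$,
$$
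e(H_h)\le a_h^{d-i}b_h^i\,e_i=2^{Nd}\,2^{h(d-2i)}e_i .
$$
Hence $e(G)\le3^d2^{Nd}\sigma$. Now Lemma~\ref{mean}, with $q=2^N$, and (M1)
yield
\begin{align*}
4^{N+1}e(A^{[d-2]},I,J)&\le e(A^{[d-2]},G,G)\le e(A)^{(d-2)/d}e(G)^{2/d}\\
&\le9\cdot4^N\,e(A)^{(d-2)/d}\sigma^{2/d},
\end{align*}
which is (\ref{main}).

Let $d=2m+1$. Put $\kappa=\frac12\log_2(e_{m+1}/e_m)$ and let $\delta$ be the
fractional part of $\kappa$. Using only $i=m$ and $i=m+1$, we get
$$
\frac{\sigma}{\sqrt{e_me_{m+1}}}\le\sum_{h\in\ZZ}2^{-|h-\kappa|}
=2^{1-\delta}+2^{\delta}\le3 .
$$

Let $d=2m$. Then $\sigma\le\Phi(e_{m-1},e_m,e_{m+1})$, where
$$
\Phi(a,b,c)=\sum_{h\in\ZZ}\min\{4^ha,\;b,\;4^{-h}c\}.
$$
Let $a,b,c$ be positive with $b^2\le ac$, as is the case here by (\ref{trs}).
The terms with $4^ha\le b$ add up to at most $4b/3$, and so do those with
$4^{-h}c\le b$. The remaining indices satisfy $b/a<4^h<c/b$, and there are at
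most $1+\log_4(ac/b^2)$ of them. Therefore
\begin{equation}\label{phi}
\Phi(a,b,c)\le b\,\big(4+\log(ac/b^2)\big),
\end{equation}
and the proof is complete.
\end{proof}

We now show that the logarithm is really present in even dimension.

\begin{proposition}\label{sharp}
Let $d=2m\ge4$. There is a constant $c_d>0$ such that, for every $N\ge2$,
some monomial ideals $A,I,J$ in $d$ variables satisfy, with the notation of
Theorem~\ref{thlog},
$$
e_m=1,\qquad e_{m-1}=e_{m+1}=2^{N+1},\qquad
e(A^{[d-2]},I,J)^d\ge c_d\,N^2\,e(A)^{d-2}.
$$
\end{proposition}

\begin{proof}
Set $Q=2^N$ and consider the ideals of $k[s,t]$
$$
\mathfrak i=(s,t^{2Q}),\qquad \mathfrak j=(s^{2Q},t),\qquad
\mathfrak a=(s^{2Q},t^{2Q})+(s^{2^j}t^{2^{N-j}}\mid 0\le j\le N).
$$
Let $\mathfrak b$ be any of them. In
$R_{p,q}=k[[x_1,\ldots,x_p,y_1,\ldots,y_q]]$ put $X_p=(x_1,\ldots,x_p)$ and
$Y_q=(y_1,\ldots,y_q)$, and define
$$
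\mathfrak b_{p,q}=\sum_{s^at^b\in\mathfrak b}X_p^aY_q^b .
$$
We take $A=\mathfrak a_{m,m}$, $I=\mathfrak i_{m,m}$ and
$J=\mathfrak j_{m,m}$.

Let $p\ge1$ and $p+q\ge2$. The ideal $\mathfrak i_{p,q}$ is generated by
$x_p$ and $\mathfrak i_{p-1,q}=X_{p-1}+Y_q^{2Q}$. A substitution
$x_p\mapsto g$ with $g\in\mathfrak i_{p-1,q}$ sends $X_p$ to an ideal between
$X_{p-1}$ and $X_{p-1}+Y_q^{2Q}$. Since $t^{2Q}\in\mathfrak b$, it sends
$\mathfrak b_{p,q}$ onto $\mathfrak b_{p-1,q}$. By Lemma~\ref{elim}, a mixed
multiplicity of these ideals does not change if we delete one argument
$\mathfrak i$ and lower $p$ by one. The same holds for $\mathfrak j$ and $q$.
In $R_{0,m}$ we have $\mathfrak i_{0,m}=Y_m^{2Q}$ and
$\mathfrak j_{0,m}=Y_m$. Hence $e_m=1$ and $e_{m-1}=2Q$, and by symmetry
$e_{m+1}=2Q$. In the same way,
$$
e(A^{[d-2]},I,J)=e(\mathfrak a_{m-1,m-1}).
$$

It remains to estimate $e(\mathfrak a_{r,r})$ for $r\ge1$. The Newton
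polyhedron of $\mathfrak a_{r,r}$ is the inverse image of that of
$\mathfrak a$ under the map $\RR_{\ge0}^{2r}\to\RR^2_{\ge0}$ which adds the
first $r$ and the last $r$ coordinates. Let $\Omega$ be the complement in
$\RR^2_{\ge0}$ of the Newton polyhedron of $\mathfrak a$. By (M4),
$$
e(\mathfrak a_{r,r})=\frac{(2r)!}{(r-1)!^{\,2}}
\iint_\Omega(\xi\eta)^{r-1}\,d\xi\,d\eta .
$$
The set $\Omega$ is covered by the $N+2$ rectangles
$[0,2^{j+1}]\times[0,2^{N-j}]$, $-1\le j\le N$. On the other hand, let
$1\le\xi_0\le Q$. The linear form $\xi/\xi_0+\xi_0\eta/Q$ is at least $2$ at
the exponents of all the generators of $\mathfrak a$, and it is less than $2$
at $(\xi_0,\eta)$ if $\eta<Q/\xi_0$. So $\Omega$ contains the region
$1\le\xi\le Q$, $0\le\eta<Q/\xi$. It follows that
$$
\frac{NQ^r\log2}{r}\le\iint_\Omega(\xi\eta)^{r-1}\,d\xi\,d\eta
\le\frac{(N+2)(2Q)^r}{r^2}.
$$
Thus $e(\mathfrak a_{r,r})/(NQ^r)$ lies between two positive constants which
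depend only on $r$. We conclude by observing that
$(NQ^{m-1})^{2m}/(NQ^m)^{2m-2}=N^2$.
\end{proof}

\begin{remark}
For these ideals the bound for $\sigma$ in Theorem~\ref{thlog} is
$4+(2N+2)\log2$. Hence the two sides of (\ref{main}), with $\sigma$ replaced
by that bound, agree up to a factor bounded in terms of $d$.
\end{remark}

\section{Complete systems of inequalities}\label{systems}

In this section we assume $d\ge2$. We will use some basic facts on
semialgebraic sets \cite{bcr}. Closures and linear images of semialgebraic
sets are semialgebraic. So is a function given by the (finite) suprema of a
semialgebraic family of subsets of $\RR$. Finally, a semialgebraic function
of $T$ which is positive for large $T$ is asymptotic to $cT^\delta$, for some
$c>0$ and $\delta\in\QQ$.

\begin{theorem}\label{thsemi}
If $d=2$ or $n\le2$, the cone $\Mon_{d,n}=\MM_{d,n}$ is semialgebraic. If
$d\ge4$ and $n\ge3$, no set $\cal S$ with
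$\Mon_{d,n}\subset{\cal S}\subset\MM_{d,n}$ is semialgebraic.
\end{theorem}

\begin{proof}
For $n\le2$ use Proposition~\ref{two}. For $d=2$ use Corollary~\ref{corcp}:
by Carath\'eodory's theorem every element of $\CP_n$ is a sum of
$\binom{n+1}{2}$ matrices $bb^T$ with $b\ge0$, so $\CP_n$ is the image of an
orthant under a polynomial map.

Assume now $(d,n)=(4,3)$, and order the three ideals as $A,I,J$. By
Theorem~\ref{thlog} and its proof,
$$
e_{211}^2\le(9/4)^2\,e_{400}\,\Phi(e_{031},e_{022},e_{013}).
$$
The function $\Phi$ is homogeneous of degree one and nondecreasing in each
variable. It is continuous on $\RR^3_{\ge0}$, because its series converges
uniformly on bounded sets. Therefore the above inequality holds on the whole
of $\MM_{4,3}$. For $T\ge1$ set
$$
f(T)=\sup\{e_{211}\mid e\in{\cal S},\ e_{400}\le1,\ e_{022}\le1,\
e_{031}\le T,\ e_{013}\le T\}.
$$
The set on the right is nonempty because $0\in\cal S$. The function $f$ is
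nondecreasing, and by (\ref{phi}),
\begin{equation}\label{upper}
f(T)^2\le(9/4)^2\,\Phi(T,1,T)\le(9/4)^2(4+2\log T).
\end{equation}
Take the ideals of Proposition~\ref{sharp} and rescale their vector of mixed
multiplicities by $\theta=(e(A)^{-1/4},1,1)$. The result lies in
$\Mon_{4,3}\subset\cal S$, and it shows that
$$
f(2^{N+1})^2\ge e(A,A,I,J)^2/e(A)\ge\sqrt{c_4}\,N .
$$
So $f$ is unbounded. If $\cal S$ were semialgebraic, $f(T)$ would be
asymptotic to $cT^\delta$ with $c>0$ and $\delta>0$, contrary to
(\ref{upper}).

In the general case, consider the linear projection $\pi$ given by
$$
\pi(e)_{ijl}=e_{(i+d-4,\,j,\,l,\,0,\ldots,0)}\qquad(i+j+l=4).
$$
By (M2) and (M3), $\pi(\MM_{d,n})\subset\MM_{4,3}$. Conversely, let
$I_1,I_2,I_3$ be monomial ideals of a power series ring $S$, and choose $c$
with $I_1^c\subset I_2\cap I_3$. In $S'=S[[x_0]]$ put
$$
I_1'=I_1S'+(x_0),\qquad I_2'=I_2S'+(x_0^c),\qquad I_3'=I_3S'+(x_0^c).
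$$
A substitution $x_0\mapsto g$ with $g\in I_1$ sends each $I_i'$ onto $I_i$.
By Lemma~\ref{elim}, the mixed multiplicities of the new ideals satisfy
$e'_{\alpha+\varepsilon_1}=e_\alpha$. Starting in four variables, doing this
$d-4$ times and adding $n-3$ arbitrary monomial ideals, we see that the
closure of $\pi(\Mon_{d,n})$ contains $\Mon_{4,3}$. Thus the closure of
$\pi({\cal S})$ lies between $\Mon_{4,3}$ and $\MM_{4,3}$. It is not
semialgebraic, and so neither is $\cal S$.
\end{proof}

\begin{remark}
One can take for $\cal S$ the cone obtained from any class of rings which
contains $k[[x_1,\ldots,x_d]]$, or a ring with this completion, for some
field $k$. Regular rings and rings of complex analytic germs are such
classes. By (M4), the statements on $\Mon_{d,n}$ can also be read as
statements on the mixed covolumes of Newton polyhedra, in the sense of
\cite{kk,kt}.
\end{remark}

We can now say when the classical inequalities suffice.

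\begin{theorem}\label{thclass}
The equality $\MM_{d,n}=\HH_{d,n}$ holds if and only if $n\le2$, or $d=2$ and
$n\le4$. The same is true with $\Mon_{d,n}$ in place of $\MM_{d,n}$.
\end{theorem}

\begin{proof}
For $n\le2$ the three cones coincide by Proposition~\ref{two}. For $d=2$ and
$n\le4$ they coincide by Corollary~\ref{corcp}, since a positive semidefinite
matrix of size at most $4$ with nonnegative entries is completely positive
(Maxfield and Minc \cite{mm}). In the other cases we must find a point of
$\HH_{d,n}\setminus\MM_{d,n}$. If $e$ is such a point, then
$$
e'_{(\alpha_1,\ldots,\alpha_{n+1})}=
e_{(\alpha_1,\ldots,\alpha_{n-1},\alpha_n+\alpha_{n+1})}
$$
defines a point of $\HH_{d,n+1}\setminus\MM_{d,n+1}$. So it is enough to
consider $(d,n)=(2,5)$, and $n=3$ with $d\ge3$.

The case $(2,5)$ follows from Corollary~\ref{horn}; an explicit matrix is
given in the example below. For $d\ge4$, the cone $\HH_{d,3}$ is
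semialgebraic and $\MM_{d,3}$ is not. For $d=3$, Theorem~\ref{thlog} shows
that every point of $\MM_{3,3}$ satisfies
\begin{equation}\label{cubic}
e_{111}^3\le103\,e_{300}\,e_{021}\,e_{012},
\end{equation}
because $9(9/4)^3<103$. Let $T=16$ and define
\begin{gather*}
e_{300}=e_{111}=1,\qquad e_{210}=e_{201}=T^2,\qquad e_{120}=e_{102}=T^5,\\
e_{021}=e_{012}=T^{-1},\qquad e_{030}=e_{003}=T^9 .
\end{gather*}
This point violates (\ref{cubic}). Its matrices for $\beta=\varepsilon_1$ and
$\beta=\varepsilon_2$ are
$$
\begin{pmatrix}1&T^2&T^2\\T^2&T^5&1\\T^2&1&T^5\end{pmatrix},\qquad
\begin{pmatrix}T^2&T^5&1\\T^5&T^9&T^{-1}\\1&T^{-1}&T^{-1}\end{pmatrix},
$$
and the third one is obtained from the second by exchanging the last two
indices. Rescale rows and columns symmetrically so that the diagonal entries
become $1$. Then all the other entries lie between $0$ and $T^{-1/2}=1/4$.
The matrices are therefore positive definite, and the point belongs to
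$\HH_{3,3}$.
\end{proof}

\bigskip
The following family of matrices separates the three conditions that have
appeared in dimension two.

\medskip
\noindent
{\bf Example.} Let $C(a,b,c)$ be the symmetric circulant matrix with first
row $(a,b,c,c,b)$, and for $a\in\QQ$ consider
$$
B_a=C(a,7,1)=\begin{pmatrix}
a&7&1&1&7\\7&a&7&1&1\\1&7&a&7&1\\1&1&7&a&7\\7&1&1&7&a
\end{pmatrix}.
$$
Its eigenvalues are $a+16$ and $a-4\pm3\sqrt5$. So $B_a$ satisfies the
classical inequalities if and only if $a\ge4+3\sqrt5=10.70\ldots$\ The
inequality of Corollary~\ref{horn} reads $a>12$, and on the closed cone
$\MM_{2,5}$ it gives $a\ge12$. In particular $B_{11}$ is positive definite
with positive entries, but it does not lie in $\MM_{2,5}$.

The sums of $bb^T$ over the cyclic permutations $b$ of $(1,2,1,0,0)$ and of
$(1,1,0,0,0)$ are $C(6,4,1)$ and $C(2,1,0)$, respectively. For every
$\delta$,
\begin{align*}
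B_a={}&\delta\,C(1,1,1)+(1-\delta)\,C(6,4,1)\\
&+(3+3\delta)\,C(2,1,0)+(a-12-\delta)\,C(1,0,0).
\end{align*}
Taking $\delta=0$, we see that $B_a\in\MM_{2,5}$ if and only if $a\ge12$.
Taking $\delta$ small, positive and rational, we deduce from
Theorem~\ref{thcp} that a multiple of $B_a$ is the matrix of mixed
multiplicities of five ideals if and only if $a>12$.

\end{document}
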